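# The Limits of Dynamic Complexity under Definable Changes

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper proves inexpressibility results under definable changes for dynamic programs with auxiliary relations of arbitrary arity. They hold for all programs whose initialization is invariant under isomorphisms, and thus for all history independent programs. Updates may use arbitrary aggregates, or arbitrary built-in relations together with counting modulo a prime. (1) No such program maintains reachability in undirected or acyclic graphs under one fixed quantifier-free deletion, or in directed graphs under one fixed quantifier-free insertion. (2) More generally, every query that such a program maintains under a certain fixed insertion is local. These results are complemented by a first-order program that maintains distances under quantifier-free insertions and deletions in undirected and in acyclic graphs that exclude a topological minor. Together they yield a dichotomy for graph classes closed under topological minors. The case of initializations that exploit a linear order remains open.

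## 1 Introduction

A dynamic program keeps the result of a query up to date while a database changes. It may store auxiliary relations, which it updates with first-order formulas [10, 19]. The class of queries that can be maintained in this way is called DynFO. If edges are inserted and deleted one at a time, it contains the reachability query [6].

A single SQL statement, however, can change many tuples. Schwentick, Vortmeier and Zeume [22] therefore studied changes that are themselves defined by first-order formulas with parameters. They showed that reachability can be maintained under first-order insertions for undirected graphs, and under quantifier-free insertions for acyclic graphs. They asked what happens under definable deletions, and under definable insertions for general directed graphs. They also expected definable changes to open the way to inexpressibility results for first-order update formulas. Their own lower bounds concern quantifier-free updates, or auxiliary relations that are at most unary apart from the query relation and a linear order.

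We answer these questions for programs with *invariant initialization*, a setting studied in [11, 25]. Such a program starts from an arbitrary database. Its initial auxiliary data may be the result of any queries, of any arity and any complexity, but it must respect isomorphisms. In database terms, the program may begin with any finite collection of materialized views. The setting includes all *history independent* programs [9, 11, 19], whose auxiliary data depends only on the current database.

Invariance is a real restriction. It excludes, for example, an initialization that picks a spanning forest with the help of a linear order. Our lower bounds do not decide membership in DynFO when such initializations are allowed.

**Contributions.** Our main result is that no program with invariant initialization maintains undirected reachability under the change "remove all edges at the neighbours of $p$" (Theorem 4). This holds for auxiliary data of every arity, even if updates use arbitrary aggregates over values of unbounded size. It also holds if updates are non-uniform $\mathrm{AC}^0$ circuits with counting gates modulo a prime. The same method settles the other cases, as the following table shows.

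| Invariant initialization | quantifier-free insertions | first-order insertions | quantifier-free deletions |
|---|---|---|---|
| undirected graphs | yes [22] | yes [22] | **no** |
| acyclic graphs | yes [22] | **no** | **no** |
| directed graphs | **no** | **no** | **no** |

The positive entries follow from the bridge boundedness lemmas of [22], with the transitive closure as the only auxiliary relation. Our lower bounds show that these entries cannot be extended. They are also tight in a quantitative sense: without built-in relations, updates need quantifier rank $\Omega(\log n)$, and rank $O(\log n)$ suffices to recompute reachability from scratch.

In Section 4 we show that the picture changes for graphs that exclude a topological minor, such as planar graphs. There, even distances can be maintained under all quantifier-free insertions and deletions (Theorem 2). For classes closed under topological minors this gives an unconditional dichotomy (Corollary 10). In Section 6 we turn the lower bound into a general tool, a locality theorem for dynamic programs (Theorem 12).

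**Related work.** Definable changes are developed further in the journal version of [22] and in [23]. Reachability under batches of polylogarithmically many explicitly listed edges is studied in [4, 5].

Zeume and Schwentick [25] showed that quantifier-free programs with invariant initialization cannot maintain reachability, and noted that their proof fails for first-order updates. Dong, Libkin and Wong [7] used locality to obtain lower bounds when auxiliary data is absent or strongly restricted. Grädel and Siebertz [11] proved lower bounds for first-order updates on unordered structures, for equal cardinality and tree isomorphism. Both queries become maintainable when updates can count. With invented identifiers, which are not invariant, SQL updates are very powerful [17]. To our knowledge, Theorem 4 is the first lower bound for reachability that allows both first-order updates and auxiliary relations of arbitrary arity.

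Our proofs build on several earlier ideas. Hiding a parity in a symmetric structure goes back to Cai, Fürer and Immerman [3], and symmetric structures were used for arity lower bounds in [12, 14]. Lemma 8 is a form of Hella's bijection argument [14, 15]. Swapping isomorphic neighbourhoods layer by layer is taken from [13], and the resulting reduction from parity from [2]. The program of Section 4 extends the way distances are repaired after the deletion of one edge in [1, 11, 18].

## 2 Preliminaries

A *database* consists of a finite domain $D$ and finitely many relations over $D$. We write $n=|D|$. A *query* maps databases to relations over their domain and commutes with isomorphisms. Classes of databases are closed under isomorphisms.

A *graph* is a database with one binary relation $E$. It is *undirected* if $E$ is symmetric, and *acyclic* if it has no directed cycle. The query $q_{\mathrm{Reach}}$ returns the pairs $(u,v)$ with a path from $u$ to $v$.

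Two distinct nodes are *adjacent* if there is an edge between them in some direction. Connected sets and subdivisions always refer to adjacency. A class of undirected graphs is *closed under topological minors* if it contains a graph whenever some member has a subdivision of this graph as a subgraph. Self-loops are disregarded for membership in such a class.

We use the following theorem of Razborov and Smolensky [20, 21]. For distinct primes $p$ and $\ell$ there is an $\varepsilon>0$ with the following property. Every circuit of depth $d$ with negations and unbounded fan-in AND, OR and $\mathrm{MOD}_p$ gates that decides whether the sum of $M$ bits is divisible by $\ell$ has size at least $2^{\varepsilon M^{1/(2d)}}$, for all sufficiently large $M$.

## 3 Dynamic Programs with Invariant Initialization

**Change operations.** We use the changes of [22]. A *replacement query* $\rho(\bar p)$ redefines some input relations $R$ by first-order formulas $\mu_R(\bar p;\bar x)$. A *change* $\rho(\bar a)$ substitutes elements $\bar a$ for the parameters and evaluates these formulas on the current database. We speak of an *insertion query* if each formula has the form $R(\bar x)\lor\varphi$, and of a *deletion query* if each has the form $R(\bar x)\land\varphi$. Single-tuple changes are quantifier-free special cases.

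**Dynamic programs.** To make the lower bounds as strong as possible, we allow auxiliary data that is more general than relations. Fix an infinite set $\Omega\supseteq\{0,1\}$, in which we tacitly encode all finite objects. A *table* of arity $r$ is a function $D^r\to\Omega$. Relations are tables with values in $\{0,1\}$.

A *state* consists of an input database and finitely many auxiliary tables, among them a relation $Q$. The *arity* of a program is the largest arity of its input and auxiliary tables.

An *initialization* $\mathrm{Init}$ assigns auxiliary tables to every input database. It is *invariant* if $\mathrm{Init}(\pi(\mathcal D))=\pi(\mathrm{Init}(\mathcal D))$ for every bijective renaming $\pi$ of the elements. It need not be computable. For instance, it may label each $r$-tuple $\bar a$ with the isomorphism type of $(\mathcal D,\bar a)$.

After each change, the program computes new auxiliary tables from the old state and the parameters. It *maintains* $(q,\Delta)$ on a class $\mathcal C$ if the following holds. For every initial database in $\mathcal C$ and every sequence of changes over $\Delta$ that stays in $\mathcal C$, the relation $Q$ contains the result of $q$ on the current database. We consider three kinds of updates.

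* In a *first-order program*, auxiliary relations may have columns for numbers from $\{0,\dots,n-1\}$ besides columns for elements. Update formulas are first-order and may use addition of numbers. There is no order on the elements.
* In an *aggregate program*, updates are given by *terms*. Atomic terms are $T(\bar x)$, for a table $T$, and the truth value of $x=y$. Terms are closed under arbitrary functions $\Omega^s\to\Omega$. They are also closed under *aggregation*, which applies an arbitrary function to the multiset $\{\!\{\tau(\bar x,y): y\in D\}\!\}$. The *rank* of a term is the nesting depth of its aggregations.
* In a *circuit program*, the domain is $\{1,\dots,n\}$ and table entries are bit strings of a fixed polynomial length. Updates are computed by non-uniform circuits of polynomial size and constant depth. They may use $\mathrm{MOD}_p$ gates for one fixed prime $p$.

Quantifiers, counting quantifiers and the aggregates of SQL are aggregations. Circuit programs cover first-order updates with arbitrary built-in relations. Their updates need not be invariant. First-order programs are special cases of both other kinds: the number tuples that belong to a tuple of elements are stored as one table entry.

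**Example 1.** Under single-edge changes, an aggregate program with invariant initialization maintains directed reachability. Following the idea of counting walks [16], it stores the entries of $B=(I-zA)^{-1}$ as rational functions in $z$, where $A$ is the adjacency matrix. Then $v$ is reachable from $u$ if and only if $B(u,v)\ne0$. When a new edge $(a,b)$ is inserted, the entry $B(u,v)$ becomes
$$B(u,v)+\frac{z\,B(u,a)\,B(b,v)}{1-z\,B(b,a)}.$$
For a deletion, the two explicit factors $z$ are replaced by $-z$.

**History independence.** Consider a program in the original setting of [19], which starts from the empty database and has no built-in relations. Suppose it supports single-tuple insertions and its auxiliary relations depend only on the current database. Since its updates commute with isomorphisms, these relations form an invariant initialization. All our lower bounds therefore apply to such programs.

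## 4 Reachability and Quantifier-free Changes

We begin with the graph classes on which quantifier-free changes can be handled.

**Theorem 2.** *Let $h\ge2$. Let $\mathcal C$ be the class of undirected graphs, or the class of acyclic graphs, that contain no subdivision of $K_h$. Let $\Delta$ be a finite set of quantifier-free insertion and deletion queries. Then $(q_{\mathrm{Reach}},\Delta)$ can be maintained on $\mathcal C$ by a history independent first-order program with invariant initialization. The program also maintains all distances.*

For the empty graph, the initialization is first-order definable. Numbers can be identified with nodes if a linear order and addition are built in. So the theorem also gives membership in DynFO in the usual sense, with suitable initialization.

The program stores the distances in a family of subgraphs. Let $G\in\mathcal C$, let $\theta(\bar s;x,y)$ be a quantifier-free formula, and let $\bar s$ be a tuple of $h-1$ nodes. The *template* $G[\theta,\bar s]$ consists of all nodes of $G$ and of those edges $(x,y)$ that satisfy $\theta(\bar s;x,y)$. In the undirected case we also require $\theta(\bar s;y,x)$. Up to equivalence, there are finitely many formulas $\theta$.

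Let $H$ be another graph on the same nodes. A triple $(u,v,d)$ is *certified for $H$* if one of the following holds.

* The pair $(u,v)$ is an edge of $H$ and $d=1$.
* In some template of $G$, the distance from $u$ to $v$ is $d$, and all shortest paths from $u$ to $v$ consist of edges of $H$.

In both cases, $H$ has a walk of length $d$ from $u$ to $v$. A path is *certified* if the triple of its first node, its last node and its length is certified.

The key observation is that boundedly many certified paths suffice, however many parameters are used to define $H$.

**Lemma 3.** *For all $h$ and $m\ge1$ there is a constant $c$ with the following property. Let $G\in\mathcal C$ and let $Z$ be a set of at most $m$ nodes. Let $H$ be a graph, undirected if $G$ is, that is defined in $G$ by a quantifier-free formula with parameters from $Z$. Assume that every edge of $H$ between two distinct nodes outside $Z$ is an edge of $G$. Then every shortest path of $H$ is a concatenation of at most $c$ certified paths.*

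*Proof.* A shortest path consists of at most $2m$ edges that touch $Z$ and at most $m+1$ subpaths in $H-Z$. It suffices to consider one such subpath $P$. It is itself a shortest path of $H$.

Repeatedly cut off the shortest prefix of $P$ that is not certified. This gives $P=W_1\cdots W_NW'$, where $W'$ is certified and no $W_i$ is. Each $W_i$ consists of a certified path and one edge. So $P$ is a concatenation of $2N+1$ certified paths, and it remains to bound $N$. We show that a large $N$ forces a subdivision of $K_h$ in $G$. Let $W_i$ lead from $u_i$ to $v_i$.

*Step 1: Disjoint sets.* We select a set of indices whose size tends to infinity with $N$. For each selected $i$ we choose an end $c_i$ of $W_i$ and a set $L_i\supseteq W_i$. The sets $L_i$ will be pairwise disjoint, disjoint from $Z$, and connected in $G$. They will also satisfy the following condition.

$(*)$ Let $R$ be a path of $G$ from $u_i$ to $v_i$ of length at most $|W_i|$. Every subpath of $R$ that contains $c_i$ and lies in $H-Z$ is contained in $L_i$.

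If $G$ is acyclic, we select every second index and let $c_i=u_i$. The set $L_i$ consists of the nodes that are reachable from $u_i$ in $H-Z$ and can reach $v_i$ in $G$. Suppose $x\in L_i\cap L_j$ for selected $i<j$. Then $G$ has a closed walk of positive length from $u_j$ through $x$ and $v_i$ back to $u_j$, which is impossible.

If $G$ is undirected, the Erdős–Szekeres theorem gives a subsequence of at least $\sqrt N$ paths $W_i$ whose lengths are monotone. After possibly reversing $P$, they are non-decreasing. We select every third member of this subsequence and let $c_i=v_i$. The set $L_i$ is the ball of radius $|W_i|$ around $v_i$ in $H-Z$. For selected $i<j$, the distance between $v_i$ and $v_j$ in $H$ is at least $2|W_i|+|W_j|$, because $P$ is a shortest path. So the balls are disjoint.

In both cases the remaining properties are immediate from the definition.

*Step 2: Connections to $Z$.* Let $i$ be selected and let $S$ be a set of at most $h-1$ nodes that is disjoint from $L_i$. We claim that there is a node $y\notin Z\cup S$ that lies in $L_i$ or is adjacent to $L_i$, and that is adjacent to a node of $Z\setminus S$.

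Call a node *plain* if it is outside $Z\cup S$ and not adjacent in $G$ to any node of $Z\setminus S$. We modify the formula that defines $H$ as follows.

* Atoms that mention only parameters are replaced by their truth values.
* All other atoms that mention a parameter from $Z\setminus S$ are replaced by *false*.
* The conditions $x\notin S$ and $y\notin S$ are added as conjuncts.

The new formula only has parameters from $S$, so it defines a template $T$. This template has no edges at $S$, and it agrees with $H$ on all pairs of distinct plain nodes.

If $W_i$ contains a node that is not plain, this node is as claimed. Otherwise $W_i$ is a path of $T$. If all shortest paths of $T$ from $u_i$ to $v_i$ were paths of $H$, they would have length $|W_i|$, and $W_i$ would be certified. Hence some shortest path $R$ of $T$ from $u_i$ to $v_i$ has an edge outside $H$. Its length is at most $|W_i|$, and it contains a node that is not plain.

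Follow $R$ from $c_i$ to the first such node $y$, and let $x$ be the node before $y$. By $(*)$ we have $x\in L_i$. Since $T$ has no edges at $S$, we have $y\notin S$. Since $x$ is plain, we have $y\notin Z\setminus S$. So $y$ is adjacent to a node of $Z\setminus S$, which proves the claim.

*Step 3: The subdivision.* For $s=0,\dots,h$ we construct a set $S$ of $s$ nodes, a set of $N_s$ selected indices, and for each of these indices a connected set $L_i^+\supseteq L_i$. The sets $L_i^+$ are pairwise disjoint and disjoint from $Z\cup S$. Each of them is adjacent to every node of $S$. For $s=0$ we take $L_i^+=L_i$.

Let $s<h$. Step 2 gives, for each remaining index $i$, a node $y_i$ and a neighbour $z_i\in Z\setminus S$ of $y_i$. At least $N_s/m$ indices have the same node $z_i=z$. Among them, at least $\sqrt{N_s/m}$ indices have either the same node $y_i=y$ or pairwise distinct nodes $y_i$. We keep only those indices.

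* In the first case, we discard the index with $y\in L_i^+$, if there is one, and add $y$ to $S$.
* In the second case, draw an arc from $i$ to $j\ne i$ if $y_i\in L_j^+$. All out-degrees are at most one, so this graph is 3-colourable. We keep a largest colour class, add $y_i$ to $L_i^+$ for each of its members, and add $z$ to $S$.

In both cases the required properties are preserved, and $N_{s+1}\ge\frac13\sqrt{N_s/m}-1$.

If $N$ is large enough in terms of $h$ and $m$, then $N_h\ge\binom h2$. We can then join each pair of nodes of $S$ by a path through its own set $L_i^+$. This is a subdivision of $K_h$, a contradiction. ∎

*Proof (of Theorem 2).* For each formula $\theta$, the program stores the relation of all tuples $(\bar s,u,v,d)$ such that the distance from $u$ to $v$ in $G[\theta,\bar s]$ is $d$. These relations depend only on $G$ and are invariant. For $\theta=\mathit{true}$ they give the distances in $G$.

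Let a change with parameters $\bar a$ turn $G$ into $G'\in\mathcal C$, and let $H=G'[\theta,\bar s]$ be a new template. Then $H$ is defined in $G$ by a quantifier-free formula with parameters $\bar a,\bar s$. If the change is a deletion, Lemma 3 applies with $Z$ the set of these parameters.

If the change is an insertion, we enlarge $Z$. Partition the nodes outside $\bar a$ according to their quantifier-free types over $\bar a$ in $G$. The number of classes is bounded. We add to $Z$ all classes with fewer than $2h^2$ nodes.

Suppose that a new edge $(x,y)$ joins two distinct nodes outside $Z$, from classes $A$ and $B$. Then $(y,x)$ is not an edge of $G$, because $G$ is undirected or $G'$ is acyclic. So $x$ and $y$ are not adjacent in $G$. As the change is quantifier-free, it inserts an edge for every pair of distinct non-adjacent nodes from $A\times B$. Therefore $G'$ contains $K_{h^2,h^2}$, and hence a subdivision of $K_h$. This is impossible, so Lemma 3 applies again.

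In both cases there is a constant $c$, depending only on $h$ and $\Delta$, such that the distance from $u$ to $v$ in $H$ is the least sum $d_1+\dots+d_c$ over all sequences of certified triples
$$(u_0,u_1,d_1),\dots,(u_{c-1},u_c,d_c)\qquad\text{with }u_0=u\text{ and }u_c=v.$$
Shorter sequences are padded with triples $(v,v,0)$.

An edge $(x,y)$ of a template $T$ lies on a shortest path from $u$ to $v$ if and only if $\mathrm{dist}_T(u,x)+1+\mathrm{dist}_T(y,v)=\mathrm{dist}_T(u,v)<\infty$. So certification is first-order definable from the old state, and so are the new distances. ∎

## 5 Inexpressibility Results

We now show that on unrestricted graphs a single definable change operation defeats every program with invariant initialization. We use the following three replacement queries for the edge relation.
$$
\begin{aligned}
\rho_{\mathrm{del}}(p)&:\quad E(x,y)\land\neg E(p,x)\land\neg E(p,y),\\
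\rho_{\mathrm{ins}}(p)&:\quad E(x,y)\lor\big(E(p,x)\land E(p,y)\land E(y,x)\big),\\
\rho_{\exists}(p)&:\quad E(x,y)\lor\exists z\,\big(E(p,z)\land E(z,x)\land E(z,y)\land E(p,x)\land\neg E(p,y)\big).
\end{aligned}
$$

**Theorem 4.** *No aggregate program and no circuit program with invariant initialization maintains $q_{\mathrm{Reach}}$*

*(a) on undirected graphs under $\rho_{\mathrm{del}}$,*

*(b) on acyclic graphs under $\rho_{\mathrm{del}}$,*

*(c) on directed graphs under $\rho_{\mathrm{ins}}$, or*

*(d) on acyclic graphs under $\rho_\exists$.*

*A program of arity $k$ already fails on a sequence of $k+1$ changes. Even if the update terms and the circuit depth may depend on $n$, programs of bounded arity need rank $\Omega(\log n)$ and depth $\Omega(\log n/\log\log n)$, respectively, for infinitely many $n$.*

We first explain the idea. The initial graph contains many different ways to wire up a few long parallel paths. One wiring is selected by $k+1$ *keys*, which are the parameters of the changes. Any $k$ nodes miss one of the $k+1$ families of keys. This family provides automorphisms that shift distant parts of the paths independently. Therefore no invariant table of arity $k$ relates distant parts of the paths. After the last change, the program has to follow a long path with local information only.

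Throughout this section, we fix a prime $\ell$ and an arity $k\ge1$, and let $t=k+1$. For a length $M$, we call the numbers $1,\dots,M$ *steps*. Step $i$ has *colour* $j\in\{1,\dots,t\}$ if $i\equiv j\pmod t$. For $w\in\mathbb F_\ell^M$ and $0\le i\le M$ we write
$$w^{>i}=w_{i+1}+\dots+w_M.$$
In particular, $w^{>M}=0$.

The keys are taken from small vector spaces with limited independence.

**Lemma 5.** *For each colour $j$ there is a subspace $X_j\subseteq\mathbb F_\ell^M$ with at most $\ell(\ell(M+1))^{4k}$ elements and the following properties.*

1. *All vectors in $X_j$ vanish on the steps of other colours.*
2. *Given at most $2k$ disjoint intervals of steps, each containing a step of colour $j$, some vector in $X_j$ has arbitrarily prescribed sums on these intervals.*

*Proof.* Let $i_1<\dots<i_N$ be the steps of colour $j$, and let $e$ be minimal with $\ell^e>(\ell(M+1))^{4k}$. Choose vectors $v_0,\dots,v_N\in\mathbb F_\ell^e$ such that any at most $4k$ of them are linearly independent. This can be done greedily, since fewer than $\ell^e$ vectors are combinations of at most $4k-1$ earlier ones.

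For a linear form $\lambda$ on $\mathbb F_\ell^e$, let $x^\lambda$ have the entry $\lambda(v_a-v_{a-1})$ at step $i_a$, and zero at all other steps. Let $X_j$ be the space of all $x^\lambda$.

If the steps of colour $j$ in an interval are $i_{a+1},\dots,i_b$, then the sum of $x^\lambda$ on this interval is $\lambda(v_b-v_a)$. For at most $2k$ disjoint intervals, these differences involve at most $4k$ of the vectors and have distinct upper indices $b$. They are thus linearly independent, and $\lambda$ can take any values on them. ∎

We fix such spaces $X_1,\dots,X_t$. The next definition collects the properties of our hard instances.

**Definition 6.** A *ladder* of length $M$ is a database $\mathcal D$ with the following additional data.

* Its domain contains distinct *keys* $\kappa_j(x)$ of colour $j$, for all $j$ and all $x\in X_j$.
* Every other element has a *level* in $\{0,\dots,M\}$. The *positions* of an element of level $i$ are $i$ and, if $i>0$, also $i-1$.
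* The additive group $\mathbb F_\ell^M$ acts on the domain by permutations $\pi_w$.

These data must satisfy three conditions.

**(L1)** Each $\pi_w$ fixes all keys and preserves levels.

**(L2)** If $w^{>i}=0$ for all positions $i$ of an element $a$, then $\pi_w(a)=a$.

**(L3)** For each $j$ and each $\delta\in X_j$, the following permutation $\sigma_\delta$ is an automorphism of $\mathcal D$. It maps each key $\kappa_j(x)$ to $\kappa_j(x+\delta)$, and agrees with $\pi_\delta$ on all other elements.

The permutations $\pi_w$ themselves need not be automorphisms. By (L2), the element $\pi_w(a)$ depends only on the sums $w^{>i}$ at the positions of $a$.

A step is *$r$-close* to a tuple $\bar a$ if it differs by at most $r$ from the level of some non-key entry of $\bar a$. A table $T$ on a ladder is *$r$-local* if
$$T(\pi_w(\bar a))=T(\bar a)$$
whenever $w$ vanishes on all steps that are $r$-close to $\bar a$.

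The central observation is that invariance forces locality.

**Lemma 7.** *Every table of arity at most $k$ that is invariant under the automorphisms $\sigma_\delta$ of a ladder is $t$-local.*

*Proof.* Let $w$ vanish on all steps that are $t$-close to $\bar a$. Since $\bar a$ has at most $k<t$ entries, there is a colour $j$ such that $\bar a$ contains no key of colour $j$.

Let $p_1<\dots<p_s$ be the positions of the non-key entries of $\bar a$, so $s\le2k$, and let $p_{s+1}=M$. Consider the intervals $I_b=\{p_b+1,\dots,p_{b+1}\}$ for $1\le b\le s$. By Lemma 5, some $\delta\in X_j$ has the same sum as $w$ on every interval $I_b$ that contains a step of colour $j$.

Each of the other intervals has fewer than $t$ steps and begins right after a position of $\bar a$. All its steps are therefore $t$-close to $\bar a$. So $w$ vanishes on it, and so does $\delta$.

It follows that $\delta^{>p_b}=w^{>p_b}$ for all $b$. By (L1) and (L2) we get $\pi_w(\bar a)=\pi_\delta(\bar a)$. By the choice of $j$, this tuple equals $\sigma_\delta(\bar a)$. The claim follows from the invariance of the table. ∎

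Aggregation increases the locality radius only by a constant factor.

**Lemma 8.** *Let $r\ge1$. Suppose all tables of a state are $r$-local. Then every term of rank $d$ defines a $6^dr$-local table, also if keys are substituted for some of its variables.*

*Proof.* Atomic terms are $r$-local. For equality this holds because $\pi_w$ is a bijection. Locality is preserved by functions $\Omega^s\to\Omega$, by adding or identifying variables, and by substituting keys. It remains to show that if $\tau(\bar x,y)$ is $r$-local, then the multiset $\{\!\{\tau(\bar a,b):b\in D\}\!\}$ is a $6r$-local function of $\bar a$.

Let $w$ vanish on all steps that are $6r$-close to $\bar a$. If $M\le6r$, then either $\bar a$ consists of keys or $w=0$, and there is nothing to show. So let $M>6r$. Since levels are preserved, we can apply the coordinates of $w$ one after the other. We may thus assume that $w$ has only one non-zero entry, at a step $i$ that is not $6r$-close to $\bar a$.

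Choose a step $i'$ with $|i-i'|=2r+1$. Let $u$ be the vector obtained from $w$ by moving its non-zero entry from $i$ to $i'$. No position of $\bar a$ lies between $i$ and $i'$, so $\pi_u(\bar a)=\pi_w(\bar a)$ by (L2). Moreover, $i'$ is not $r$-close to $\bar a$. Define
$$
f(b)=\begin{cases}\pi_u(b)&\text{if $i$ is $r$-close to $b$,}\\ \pi_w(b)&\text{otherwise.}\end{cases}
$$
This map fixes the keys and permutes each level, so it is a bijection.

In the first case of the definition, $i'$ is not $r$-close to $(\bar a,b)$. In the second case, $i$ is not $r$-close to $(\bar a,b)$. In both cases the $r$-locality of $\tau$ gives $\tau(\pi_w(\bar a),f(b))=\tau(\bar a,b)$. So the multisets for $\bar a$ and $\pi_w(\bar a)$ coincide. ∎

For a replacement query $\rho$ with one parameter, let
$$\alpha=\big(\rho(\kappa_1(0)),\dots,\rho(\kappa_t(0))\big).$$
A ladder $\mathcal D$ is *hard* for $(q,\rho)$ if there is a tuple $\bar a$ of elements with levels in $\{0,M\}$ such that, for all $w$,
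$$\pi_w(\bar a)\in q(\alpha(\mathcal D))\iff w^{>0}=0.$$

**Proposition 9.** *Let $\mathcal D$ be a ladder of length $M$ with $n$ elements that is hard for $(q,\rho)$. Let $\mathcal P$ be a program of arity at most $k$ with invariant initialization. Suppose that $\mathcal P$ maintains $(q,\{\rho\})$ on a class that contains $\mathcal D$ and all databases that arise from it along $\alpha$. Let $d\ge1$ bound the quantifier rank of $\rho$ and the rank or depth of the updates.*

*(a) If $\mathcal P$ is an aggregate program, then $M\le2t\cdot6^{td}+1$.*

*(b) If $\mathcal P$ is a circuit program with $\mathrm{MOD}_p$ gates, then divisibility of the sum of $M$ bits by $\ell$ is decided by a circuit with $\mathrm{MOD}_p$ gates of depth $O(td)$ and size $n^{O(1)}$.*

*Proof.* All tables of the initial state for $\mathcal D$, including the input relations, are invariant under automorphisms. By Lemma 7 they are $t$-local.

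(a) Each change defines the new input relations and the new auxiliary tables by terms of rank at most $d$, with a key as parameter. By Lemma 8, the relation $Q$ is $6^{td}t$-local after $\alpha$.

Let $w$ be the unit vector at step $\lceil M/2\rceil$. If $\lfloor M/2\rfloor>6^{td}t$, then $Q(\pi_w(\bar a))=Q(\bar a)$. But by hardness, $\bar a$ is in the query result and $\pi_w(\bar a)$ is not.

(b) Identify the domain with $\{1,\dots,n\}$. For $w\in\{0,1\}^M\subseteq\mathbb F_\ell^M$, consider the isomorphic copy $\mathcal D_w=\pi_{-w}(\mathcal D)$. Since the initialization is invariant, the initial state for $\mathcal D_w$ consists of the tables
$$T_w(\bar b)=T(\pi_w(\bar b)),$$
where $T$ ranges over the tables of the initial state for $\mathcal D$.

Suppose that $w$ and $w'$ agree on the steps that are $t$-close to $\bar b$. Applying $t$-locality to the tuple $\pi_w(\bar b)$ and the vector $w'-w$ gives $T_{w'}(\bar b)=T_w(\bar b)$. So each bit of the initial state for $\mathcal D_w$ depends on at most $k(2t+1)$ bits of $w$. It can be computed from $w$ by a circuit of constant size and depth.

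On top of these circuits we place $t$ copies of the circuits for $\rho$ and for the updates, with the parameters of $\alpha$ hard-wired. The output is the final bit $Q(\bar a)$. The keys are fixed by $\pi_{-w}$, so $\alpha(\mathcal D_w)=\pi_{-w}(\alpha(\mathcal D))$. The output is therefore 1 if and only if $\pi_w(\bar a)\in q(\alpha(\mathcal D))$, that is, if and only if $w^{>0}=0$. ∎

*Proof (of Theorem 4).* Let $k\ge2$ be the arity of the program. Choose $\ell\in\{2,3\}$, different from $p$ in the case of a circuit program. For every $M$ we construct hard ladders for the four cases.

All four contain the keys and the *rail nodes* $(i,b)$, for $0\le i\le M$ and $b\in\mathbb F_\ell$. The node $(i,b)$ has level $i$. A *link* is a triple $e=(i,b,c)$ with $1\le i\le M$ and $b,c\in\mathbb F_\ell$. Its *start* is $(i-1,b)$, its *end* is $(i,c)$, and its colour is that of step $i$. Each link is represented by one, two or three nodes of level $i$. The action is
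$$\pi_w(i,b)=(i,\;b+w^{>i}),\qquad \pi_w(i,b,c)=(i,\;b+w^{>i-1},\;c+w^{>i}).$$
The nodes that represent a link move along with it. Conditions (L1) and (L2) hold.

For a link $(i,b,c)$ of colour $j$, the key $\kappa_j(x)$ *selects* the link if $b-c=x_i$, and *rejects* it otherwise.

Let $\delta\in X_j$. The map $\sigma_\delta$ respects starts and ends of links, and it increases the difference $b-c$ of a link at step $i$ by $\delta_i$. For colour $j$, this matches the shift of the keys by $\delta$. For the other colours, $\delta_i=0$ and the keys do not move. So $\sigma_\delta$ also respects selection and rejection. The edges below are defined only in terms of these notions and of the colours of keys. Hence (L3) holds.

The keys $\kappa_j(0)$ select exactly the links with $b=c$, which we call *straight*. In each case we check that, after $\alpha$, a path from a rail node can pass exactly the straight links.

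(a) Each link is one node, adjacent to its start and its end. Each key is adjacent to the links it rejects and to all other keys of its colour. The change $\rho_{\mathrm{del}}(\kappa_j(0))$ isolates the non-straight links of colour $j$ and all keys of colour $j$, including $\kappa_j(0)$. It removes no other edge.

(b) Each link is one node, with an edge from its start and an edge to its end. Each key has edges to the links it rejects. The graph is acyclic, and no edge enters a key. The change $\rho_{\mathrm{del}}(\kappa_j(0))$ isolates exactly the non-straight links of colour $j$.

(c) Each link $e$ has two nodes $e^-$ and $e^+$. There are edges from its start to $e^-$, from $e^+$ to its end, and from $e^+$ to $e^-$. Each key has edges to both nodes of every link it selects. The change $\rho_{\mathrm{ins}}(\kappa_j(0))$ inserts exactly the edges $(e^-,e^+)$ for the straight links of colour $j$.

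(d) Each link $e$ has three nodes $e^-$, $e^+$ and $e^0$. There are edges from its start to $e^-$, from $e^+$ to its end, and from $e^0$ to both $e^-$ and $e^+$. Each key has edges to $e^0$ and $e^-$ for every link $e$ it selects. When $\rho_\exists(\kappa_j(0))$ is applied, the nodes $e^-$ of colour $j$ have no outgoing edges yet. So the witness $z$ must be a node $e^0$, and the change inserts exactly the edges $(e^-,e^+)$ for the straight links of colour $j$. The graph stays acyclic.

In all four cases, $(M,0)$ is reachable from $(0,b)$ after $\alpha$ if and only if $b=0$. For $\bar a=((0,0),(M,0))$ we have $\pi_w(\bar a)=((0,w^{>0}),(M,0))$. So the ladders are hard. By Lemma 5, their size satisfies $M\le n\le M^{O(k)}$.

For aggregate programs, Proposition 9(a) gives $d=\Omega(\log M)=\Omega(\log n)$. For circuit programs, Proposition 9(b) and the theorem of Razborov and Smolensky give $d=\Omega(\log n/\log\log n)$. The constants depend on the program. In particular, $d$ cannot be constant. ∎

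The proof for aggregate programs tolerates a good deal of symmetry breaking. For each such program there is an $\varepsilon>0$ such that it fails even if the initialization may choose and order $\varepsilon n$ nodes, and only has to respect the automorphisms that fix them. To see this, take disjoint copies of one sufficiently long ladder, and let $\varepsilon$ be less than the inverse of its size. Some copy contains no chosen node. The proof applies to this copy, if all other nodes get level $M$ and are fixed by every $\pi_w$.

Theorems 2 and 4 together determine the extent to which reachability survives quantifier-free changes.

**Corollary 10.** *Let $\mathcal C$ be a class of undirected graphs that is closed under topological minors. The following statements are equivalent.*

1. *$\mathcal C$ is not the class of all undirected graphs.*
2. *For every finite set $\Delta$ of quantifier-free insertion and deletion queries, a first-order program with invariant initialization maintains $(q_{\mathrm{Reach}},\Delta)$ on $\mathcal C$.*
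3. *Some aggregate or circuit program with invariant initialization maintains $(q_{\mathrm{Reach}},\{\rho_{\mathrm{del}}\})$ on $\mathcal C$.*

*The same holds if, in statements 2 and 3, the class $\mathcal C$ is replaced by the class of acyclic orientations of its members.*

*Proof.* If $\mathcal C$ misses a graph with at most $h$ nodes, then no member of $\mathcal C$ contains a subdivision of $K_h$. So 1 implies 2 by Theorem 2. Clearly 2 implies 3. Finally, 3 implies 1 by Theorem 4(a) and (b). ∎

The method also gives a lower bound for single-tuple changes. It is open whether all queries that are first-order reducible to maintainable ones are in DynFO, even for a first-order reduction to parity [24]. For programs with invariant initialization, the transitive closure of a single join already fails. This contrasts with Example 1.

**Corollary 11.** *Let $q$ be the transitive closure of the relation defined by $\exists p\,(U(p)\land R(p,x,y))$. No aggregate program and no circuit program with invariant initialization maintains $q$ under insertions of single elements into $U$.*

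*Proof.* Let $k\ge3$ be the arity of the program. Take the keys and rail nodes from the proof of Theorem 4. Let $U$ be empty. Let $R$ contain $(\kappa,u,v)$ whenever the key $\kappa$ selects the link with start $u$ and end $v$. As before, this is a ladder. It is hard for $q$ and the insertion of $p$ into $U$, so Proposition 9 applies. ∎

## 6 Locality under Definable Changes

The lower bound is not specific to reachability. We show that it applies to every query that is not local.

The *distance* between elements of a database is measured in its Gaifman graph, in which two elements are adjacent if they occur in a common tuple. The *$M$-neighbourhood* of a tuple $\bar a$ is the substructure induced by the elements at distance at most $M$ from $\bar a$, with $\bar a$ distinguished.

A query $q$ is *local with radius $M$* on a database if it does not distinguish any two tuples whose $M$-neighbourhoods are disjoint and isomorphic. This is the weak form of Gaifman locality. The query is *domain independent* if adding elements that occur in no tuple does not change which tuples of old elements belong to the result.

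Let $\tau$ be a schema whose relations have positive arity. We add, for each $R\in\tau$, a relation $R^*$ with one more column. The quantifier-free insertion query $\rho_\tau(p)$ replaces each $R(\bar x)$ by
$$R(\bar x)\lor R^*(p,\bar x).$$
It copies the rows with key $p$ from one table to another. Queries over $\tau$ ignore the new relations.

**Theorem 12.** *Let $q$ be a domain independent query over $\tau$.*

*(a) If an aggregate program with invariant initialization maintains $(q,\{\rho_\tau\})$, then $q$ is local with a constant radius.*

*(b) If a circuit program with invariant initialization, and with $\mathrm{MOD}_p$ gates for an odd prime $p$, maintains $(q,\{\rho_\tau\})$, then $q$ is local with radius $(\log n)^{O(1)}$ on databases with $n\ge2$ elements.*

*Proof.* Let $k$ be the arity of the program and let $\ell=2$. Suppose that, in a database $\mathcal A$, the tuples $\bar a\in q(\mathcal A)$ and $\bar b\notin q(\mathcal A)$ have disjoint and isomorphic $M$-neighbourhoods, where $M\ge1$. We construct a hard ladder of length $M$.

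Its domain consists of the elements of $\mathcal A$ and the keys. The level of an element of $\mathcal A$ is its distance from $\bar a\bar b$ if this is less than $M$, and $M$ otherwise.

The isomorphism between the two neighbourhoods preserves distances from the distinguished tuples. Together with its inverse, it therefore gives a level-preserving involution $\varphi$ on the elements of level less than $M$. Let $\pi_w(c)=\varphi(c)$ if $c$ has level $i<M$ and $w^{>i}=1$. Let $\pi_w$ fix all other elements. This is an action that satisfies (L1) and (L2).

The levels of the entries of a tuple of $\mathcal A$ differ by at most one. For $R\in\tau$ and $1\le i\le M$, let $R_i$ be the set of tuples of $R$ whose least level is $i-1$. In the ladder, the relation $R$ consists of the remaining tuples, whose entries all have level $M$. The new relation is
$$R^*=\big\{(\kappa_j(x),\pi_x(\bar c))\;:\;1\le j\le t,\ x\in X_j,\ \bar c\in R_i\text{ for a step $i$ of colour }j\big\}.$$

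To check (L3), let $\delta\in X_j$. The map $\sigma_\delta$ fixes all tuples of $R$. It sends $(\kappa_j(x),\pi_x(\bar c))$ to $(\kappa_j(x+\delta),\pi_{x+\delta}(\bar c))$, which is again in $R^*$.

For a colour $j'\ne j$, it sends $(\kappa_{j'}(x),\pi_x(\bar c))$ to $(\kappa_{j'}(x),\pi_x(\pi_\delta(\bar c)))$, where $\bar c\in R_i$ for a step $i$ of colour $j'$. It suffices to show that $\pi_\delta(\bar c)\in R_i$. Since $\delta_i=0$, we have $\delta^{>i-1}=\delta^{>i}$.

* If this value is 0, then $\pi_\delta(\bar c)=\bar c$.
* If it is 1, then $i<M$. The tuple $\bar c$ lies in one of the two neighbourhoods, and $\pi_\delta(\bar c)=\varphi(\bar c)\in R_i$.

So $\sigma_\delta$ is an automorphism.

The sequence $\alpha$ inserts exactly the sets $R_i$. Its result over $\tau$ is thus $\mathcal A$, together with the keys as isolated elements. Moreover, $\pi_w(\bar a)$ is $\bar a$ if $w^{>0}=0$, and $\bar b$ otherwise. By domain independence, the ladder is hard for $(q,\rho_\tau)$.

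In case (a), Proposition 9(a) bounds $M$ by a constant. In case (b), the ladder has $|\mathcal A|+M^{O(k)}$ elements. Proposition 9(b) and the theorem of Razborov and Smolensky give $2^{M^{\gamma}}\le(|\mathcal A|+M)^{O(1)}$ for a constant $\gamma>0$ and all sufficiently large $M$. Hence $M\le(\log|\mathcal A|)^{O(1)}$. ∎

The usual static locality arguments thus become dynamic lower bounds. For example, the same-generation query distinguishes tuples with disjoint isomorphic neighbourhoods of radius $\Omega(n)$. So it cannot be maintained under $\rho_\tau$ by any of the programs in Theorem 12.

## 7 Conclusion

We studied how far dynamic programs with invariant initialization can cope with definable changes. For reachability, the positive results on insertions from [22] mark the boundary among undirected, acyclic and directed graphs. Under quantifier-free deletions, a class of undirected graphs closed under topological minors admits such a program exactly if it excludes some graph. In general, auxiliary views of any arity leave these programs confined to local queries.

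The main open question is whether the lower bounds hold without invariance. Our instances cannot show this. An initialization that sees a linear order can fix a labelling of the rails and store, for each key, the sum of its entries. The answer is then determined by $k+1$ stored values. A lower bound in that setting needs a source of hardness other than symmetry.

Two further questions seem more accessible. Does Theorem 2 extend to directed graphs with cycles? And for which graph classes can reachability be maintained under deletions that are defined with quantifiers?
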